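\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}

\makeatletter
\renewcommand{\@seccntformat}[1]{{\csname the#1\endcsname}.\hspace{.5em}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf A short proof of Guo's $q$-supercongruences modulo\\[2pt]
the fourth power of a cyclotomic polynomial}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
Guo proved three parametric $q$-congruences modulo $[n]\Phi_n(q)(1-aq^n)(a-q^n)$, which lead to
$q$-analogues of Van Hamme's supercongruences (C.2) and (J.2) and of a ``divergent'' Ramanujan-type supercongruence.
We give a short, self-contained proof of all three. Each sum satisfies, by telescoping, a first-order
$q$-difference equation in $a$ whose right-hand side is divisible by $[n]^2$, and one elementary lemma turns this equation
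into the congruence. We need no second parameter, no Chinese remainder computation, and no summation or transformation formula.
The same lemma gives a congruence modulo $[n]\Phi_n(q)^4$ that Guo conjectured.

\section{Introduction}

Truncations of Ramanujan's series for $1/\pi$, and of series resembling them, satisfy unexpectedly strong congruences.
Two examples are
\begin{align}
\sum_{k=0}^{(p-1)/2}(4k+1)\frac{(\frac12)_k^4}{k!^4}&\equiv p\pmod{p^4},\label{eq:c2}\\[5pt]
\sum_{k=0}^{(p-1)/2}(6k+1)\frac{(\frac12)_k^3}{k!^3 4^k}&\equiv(-1)^{(p-1)/2}p\pmod{p^4},\label{eq:j2}
\end{align}
for primes $p>3$, with $(x)_k=x(x+1)\cdots(x+k-1)$. They are the entries (C.2) and (J.2) in the list of Van Hamme \cite{Hamme},
who stated the first modulo $p^3$ only. In the form above both are theorems of Long \cite{Long}.

To state their $q$-analogues, write $(x;q)_k=\prod_{j=0}^{k-1}(1-xq^j)$, $(x,x';q)_k=(x;q)_k(x';q)_k$ and $[n]=(1-q^n)/(1-q)$,
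and let $\Phi_n(q)$ be the $n$-th cyclotomic polynomial. Two rational functions are congruent modulo a polynomial if that polynomial
divides the numerator of their difference in lowest terms. For positive odd $n$ put
\begin{align*}
\omega_n&=1+\frac{(n^2-1)(1-q^n)^2}{24},\\[5pt]
\Omega_n(a)&=1+\frac{(1-aq^n)(a-q^n)}{(1-a)^2}\left(1-\frac{n(1-a)a^{(n-1)/2}}{1-a^n}\right).
\end{align*}

A $q$-analogue of \eqref{eq:c2} is
\begin{equation}
\sum_{k=0}^{(n-1)/d}[4k+1]\frac{(q;q^2)_k^4}{(q^2;q^2)_k^4}\equiv q^{(1-n)/2}[n]\,\omega_n\pmod{[n]\Phi_n(q)^3}.\label{eq:qc2}
\end{equation}
Guo and Wang \cite{GW} proved it for $d=2$ by the $q$-WZ method and conjectured it for $d=1$.
Guo \cite{Guo} obtained both cases from the following theorem, in which the parameter $a$ is inserted according to the
``creative microscoping'' method of Guo and Zudilin \cite{GuoZu}.

\begin{thm}[Guo]\label{thm:1}
For every positive odd $n$ and $d\in\{1,2\}$, modulo $[n]\Phi_n(q)(1-aq^n)(a-q^n)$,
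\begin{equation*}
\sum_{k=0}^{(n-1)/d}[4k+1]\frac{(aq,q/a;q^2)_k(q;q^2)_k^2}{(aq^2,q^2/a;q^2)_k(q^2;q^2)_k^2}\equiv q^{(1-n)/2}[n]\,\Omega_n(a).
\end{equation*}
\end{thm}

In the same paper Guo settled two of his earlier conjectures \cite{Guo-J,Guo-div}: modulo $[n]\Phi_n(q)^3$,
\begin{align}
\sum_{k=0}^{(n-1)/2}q^{k^2}[6k+1]\frac{(q;q^2)_k^2(q^2;q^4)_k}{(q^4;q^4)_k^3}&\equiv(-q)^{(1-n)/2}[n]\,\omega_n,\label{eq:qj2}\\[5pt]
\sum_{k=0}^{n-1}q^{-\binom{k+1}{2}}[3k+1]\frac{(q;q^2)_k^3}{(q;q)_k^2(q^2;q^2)_k}&\equiv q^{(1-n)/2}[n]\,\omega_n.\label{eq:qdiv}
\end{align}
The first is a $q$-analogue of \eqref{eq:j2}, and the second belongs to a divergent series. Their parametric forms are as follows.

\begin{thm}[Guo]\label{thm:2}
For every positive odd $n$, modulo $[n]\Phi_n(q)(1-aq^n)(a-q^n)$,
\begin{equation*}
\sum_{k=0}^{(n-1)/2}q^{k^2}[6k+1]\frac{(aq,q/a;q^2)_k(q^2;q^4)_k}{(aq^4,q^4/a;q^4)_k(q^4;q^4)_k}\equiv(-q)^{(1-n)/2}[n]\,\Omega_n(a).
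\end{equation*}
\end{thm}

\begin{thm}[Guo]\label{thm:3}
For every positive odd $n$, modulo $[n]\Phi_n(q)(1-aq^n)(a-q^n)$,
\begin{equation*}
\sum_{k=0}^{n-1}q^{-\binom{k+1}{2}}[3k+1]\frac{(aq,q/a;q^2)_k(q;q^2)_k}{(aq,q/a;q)_k(q^2;q^2)_k}\equiv q^{(1-n)/2}[n]\,\Omega_n(a).
\end{equation*}
\end{thm}

Each proof in \cite{Guo} starts from a congruence with a second parameter $b$, quoted from \cite{GuoZu} or \cite{GS}.
The sum is then evaluated at a special value of $b$. This takes Jackson's ${}_6\phi_5$ summation for Theorem \ref{thm:1},
Rahman's quadratic summation for Theorem \ref{thm:2}, and a quadratic transformation together with the $q$-Pfaff--Saalsch\"utz
summation for Theorem \ref{thm:3}. The two results are combined by the Chinese remainder theorem, $b$ is sent to $1$, and the
resulting products are reduced modulo $\Phi_n(q)$. Later work on related congruences, such as \cite{Wei,NWW,Qi}, also rests on
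summation or transformation formulas, and we know of no other proof of the three theorems.

We shall prove Theorems \ref{thm:1}--\ref{thm:3} without any of these ingredients. The idea is to expand in powers of $a$.
If $S(a)$ is the sum in Theorem \ref{thm:1} and $S(a)/(1-a)=\sum_r f_ra^r$, then a telescoping identity shows that
\[
(1-q^{2r+1})f_r\equiv0\pmod{[n]^2}\qquad\text{for all }r\geqslant0.
\]
Since $1-q^{2r+1}$ has simple zeros, $[n]$ divides every $f_r$, whether or not $n$ is prime. Moreover, $\Phi_n(q)^2$ divides $f_r$
unless $r\equiv(n-1)/2\pmod n$. This accounts for the factor $a^{(n-1)/2}/(1-a^n)$ common to the three theorems.
The values $S(q^{\pm n})$ come from the same telescoping identity.

Some parts of the argument are borrowed. Evaluation at $a=q^{\pm n}$ and at roots of unity $q$ is the method of \cite{GuoZu}.
Our telescoping identities are contiguous relations of Wilf--Zeilberger type \cite{WZ}, and we claim no novelty for them;
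the divisibility of the boundary term in such a relation is exploited in \cite{Zud,GW,Guo-div}, among others.
Our contribution is Lemma \ref{lem:key}. Its role is like that of Carlson's theorem in Ekhad and Zeilberger's proof \cite{EZ} of a
formula of Ramanujan. The closest work at roots of unity that we know is by Krattenthaler and Zudilin \cite{KZ}. They treat a
different truncated sum by difference equations in integer parameters, and their answer contains the square of
$n(1-a)a^{(n-1)/2}/(1-a^n)$.

Section 2 contains the lemma and the whole proof of Theorem \ref{thm:1}. Sections 3 and 4 apply the lemma to
Theorems \ref{thm:2} and \ref{thm:3}. In Section 5 we set $a=1$ and also derive a congruence modulo the fifth power of $\Phi_n(q)$.

\section{Proof of Theorem \ref{thm:1}}

For $n=1$ both sides of each theorem equal $1$, so from now on $n=2m+1\geqslant3$.
Let $R$ be the ring of functions in $\mathbb{Q}(q)$ with no pole at a zero of $[n]$. It contains $1/q$ and $1/(1-q)$. It also contains
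\[
u_k=\frac{(q;q^2)_k}{(q^2;q^2)_k}=\frac{(q;q)_{2k}}{(q;q)_k^2}\cdot\frac{1}{(-q;q)_k^2},
\]
because the $q$-binomial coefficient $(q;q)_{2k}/(q;q)_k^2$ is a polynomial and $1+q^j$ does not vanish at a root of unity of odd order.

Call $S(a)$ {\em admissible} if $S(a)=P(a)/D(a)$, where $D(a)$ is a product of factors $1-aq^j$ with $j\in\mathbb{Z}$ and $n\nmid j$,
and $P(a)\in R[a]$ satisfies $\deg P\leqslant\deg D$. The admissible functions form a subring of the power series ring $R[[a]]$.
For all integers $i$ and $j$, the quotient
\begin{equation}
\frac{(1-aq^i)(1-q^i/a)}{(1-aq^j)(1-q^j/a)}=q^{i-j}\frac{(1-aq^i)(1-aq^{-i})}{(1-aq^j)(1-aq^{-j})}\label{eq:quot}
\end{equation}
lies in $R[[a]]$, and it is admissible if $n\nmid j$. Finally, for $s\in\{1,2\}$ define
\[
\Delta_sS(a)=\frac{S(a/q^s)}{q^s-a}-\frac{S(aq^s)}{1-aq^s}.
\]

\begin{lem}\label{lem:key}
Let $S(a)$ be admissible, let $s\in\{1,2\}$ and let $c\in R$. Suppose that
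\begin{itemize}
\item[\rm(i)] $\Delta_sS(a)\in[n]^2R[[a]]$;
\item[\rm(ii)] $S(q^n)=S(q^{-n})=c[n]$.
\end{itemize}
Then $S(a)\equiv c[n]\,\Omega_n(a)$ modulo $[n]\Phi_n(q)(1-aq^n)(a-q^n)$.
\end{lem}

\begin{proof}
Write $S(a)/(1-a)=\sum_{r\geqslant0}f_ra^r$ with $f_r\in R$. The coefficient of $a^r$ in $\Delta_sS(a)$ is
$(q^{-s(r+1)}-q^{sr})f_r$, so (i) says that
\begin{equation}
(1-q^{s(2r+1)})f_r\in[n]^2R.\label{eq:coeff}
\end{equation}
The first factor has only simple zeros, and hence $[n]$ divides every $f_r$.
Therefore $P(a)=(1-a)D(a)\sum_rf_ra^r$ equals $[n]Q(a)$ for some $Q(a)\in R[a]$.

Let $\zeta$ be a primitive $n$-th root of unity, and consider the rational function
\[
h(a)=\frac{Q(a)}{(1-a)D(a)}\bigg|_{q=\zeta}=\sum_{r\geqslant0}\frac{f_r}{[n]}\bigg|_{q=\zeta}\,a^r.
\]
By \eqref{eq:coeff}, the coefficient of $a^r$ is zero unless $n\mid 2r+1$, that is, unless $r\equiv m\pmod n$.
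Thus $h(\zeta a)=\zeta^mh(a)$. Every pole of $h$ is an $n$-th root of unity. At $a=1$ there is at most a simple pole, since
$D(1)\neq0$ at $q=\zeta$, and by the symmetry just found all poles are simple. Also $h$ vanishes at infinity.
So $(1-a^n)h(a)$ is a polynomial of degree less than $n$ whose exponents are all congruent to $m$ modulo $n$.
It must be $\kappa a^m$ for a constant $\kappa$, which gives
\[
\frac{Q(a)}{D(a)}\bigg|_{q=\zeta}=\frac{\kappa a^m}{1+a+\cdots+a^{n-1}}.
\]
By (ii) we have $Q(q^n)=cD(q^n)$, so the left-hand side equals $c(\zeta)$ at $a=1$. Hence $\kappa=nc(\zeta)$.

At $q=\zeta$ we have $(1-aq^n)(a-q^n)=-(1-a)^2$, and so $\Omega_n(a)=na^m/(1+a+\cdots+a^{n-1})$.
Thus $Q(a)/D(a)-c\,\Omega_n(a)$, whose denominator is coprime to $[n]$, vanishes at every primitive $n$-th root of unity $q$.
Multiplying by $[n]$, we get the assertion modulo $[n]\Phi_n(q)$. It holds modulo $1-aq^n$ and $a-q^n$ by (ii), because
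$\Omega_n(q^{\pm n})=1$. These three moduli are pairwise coprime, so it holds modulo their product.
\end{proof}

Let $\alpha_k(a)$ be the $k$-th summand in Theorem \ref{thm:1}, and let $A_M(a)=\sum_{k=0}^M\alpha_k(a)$.

\begin{lem}\label{lem:A}
For $M\geqslant0$ we have
\begin{equation}
\Delta_1A_M(a)=\frac{(1+a)X_{M+1}}{(1-q)(1-a)^2},\quad\text{where}\quad
X_k=(1-q^{2k})^2u_k^2\,\frac{(a,1/a;q^2)_k}{(aq,q/a;q^2)_k}.\label{eq:A}
\end{equation}
\end{lem}

\begin{proof}
Put $z=q^{2k}$ and $H=u_k^2\,(a,1/a;q^2)_k/(aq,q/a;q^2)_{k+1}$. Taking out the factor $H$, we find
\begin{align*}
\Delta_1\alpha_k(a)&=\frac{[4k+1]H}{1-a}\bigl\{(1-z/a)(1-aqz)-(1-az)(1-qz/a)\bigr\}\\
&=-\frac{1+a}{a}\,z(1-qz^2)H,\\[5pt]
X_{k+1}-X_k&=H\bigl\{(1-qz)^2(1-az)(1-z/a)-(1-z)^2(1-aqz)(1-qz/a)\bigr\}\\
&=-\frac{(1-q)(1-a)^2}{a}\,z(1-qz^2)H.
\end{align*}
Compare the two results and sum over $0\leqslant k\leqslant M$, using $X_0=0$.
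\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:1}}]
Let $M=m$ or $M=n-1$. By \eqref{eq:quot}, $A_M(a)$ is admissible. The factor $(1-q^{2k})^2u_k^2$ of $X_k$ equals
$(1-q^n)^2u_m^2$ for $k=m+1$ and $(1-q^{2n})^2u_n^2$ for $k=n$. Hence \eqref{eq:A} and \eqref{eq:quot} give condition (i) with $s=1$.

For $1\leqslant j\leqslant m$, the right-hand side of \eqref{eq:A} vanishes at $a=q^{2j}$, owing to the factor $(1/a;q^2)_{M+1}$. Therefore
\[
\frac{A_M(q^{2j+1})}{[2j+1]}=q^{-1}\frac{A_M(q^{2j-1})}{[2j-1]}.
\]
Since $A_M(q)=1$ and $A_M(1/a)=A_M(a)$, we obtain $A_M(q^{\pm n})=q^{-m}[n]$. This is condition (ii) with $c=q^{-m}$,
and Lemma \ref{lem:key} gives the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

In this section and the next we write $y=(1-a)(1-1/a)$, so that
\begin{equation}
(1-at)(1-t/a)=(1-t)^2+yt\qquad\text{and}\qquad a^2+1/a=(1+a)(1-y).\label{eq:y}
\end{equation}
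Let $v_k=(q^2;q^4)_k/(q^4;q^4)_k$. This is $u_k$ with $q$ replaced by $q^2$, so it lies in $R$.
Let $\beta_k(a)$ be the $k$-th summand in Theorem \ref{thm:2}, and let $B_M(a)=\sum_{k=0}^M\beta_k(a)$.

\begin{lem}\label{lem:B}
For $M\geqslant0$ we have
\begin{equation}
\Delta_2B_M(a)=\frac{(1+a)Y_{M+1}}{(1-q)(1-aq)(1-a/q)},\label{eq:B}
\end{equation}
where
\[
Y_k=q^{k^2}(1-q^{2k-1})(1-q^{4k})v_k\,\frac{(a/q,1/(aq);q^2)_k}{(aq^2,q^2/a;q^4)_k}.
\]
\end{lem}

\begin{proof}
Put $z=q^{2k}$ and
\begin{align*}
H&=q^{k^2}v_k\,\frac{(a/q,1/(aq);q^2)_k}{(aq^2,q^2/a;q^4)_{k+1}},\\[5pt]
W&=(1-z/q)(1-qz)(1-q^2z^2)-(1-q^2)yz^2.
\end{align*}
Then $\Delta_2\beta_k(a)$ is $-[6k+1]H/((1-aq)(1-a/q))$ times
\begin{align*}
&(a-z/q)(1-qz/a)(1-aq^2z^2)+(1-az/q)(1-aqz)(1-q^2z^2/a)\\
&\quad=(1+a)\bigl(1-(q+1/q)z(1-q^2z^2)-q^2z^4\bigr)+(1-q^2)(a^2+1/a)z^2\\
&\quad=(1+a)W.
\end{align*}
On the other hand,
\begin{align*}
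(Y_{k+1}-Y_k)/H&=qz(1-qz)(1-q^2z^2)(1-az/q)(1-z/(aq))\\
&\qquad-(1-z/q)(1-z^2)(1-aq^2z^2)(1-q^2z^2/a)\\
&=-(1-qz^3)W.
\end{align*}
Indeed, both sides of the last equality are linear in $y$ by \eqref{eq:y}, and comparing coefficients reduces it to
\begin{align*}
z(q-z)-(1-z^2)(1+qz)&=-(1-qz^3),\\
(1-qz)(1-q^2z^2)-q(q-z)(1-z^2)&=(1-q^2)(1-qz^3).
\end{align*}
Since $1-qz^3=(1-q)[6k+1]$ and $Y_0=0$, summation over $k$ gives \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:2}}]
By \eqref{eq:quot}, $B_m(a)$ is admissible. For $k=m+1$ we have
$(1-q^{2k-1})(1-q^{4k})v_k=(1-q^n)(1-q^{2n})v_m$, so (i) holds with $s=2$.

Take $M=m$ in \eqref{eq:B} and cancel $1-a/q$ against the first factor of $(a/q;q^2)_{m+1}$.
The right-hand side then vanishes at $a=q^{2j-1}$ for $1\leqslant j\leqslant m$, owing to the factor $(1/(aq);q^2)_{m+1}$.
So the quantities $b_j=B_m(q^{2j+1})/[2j+1]$ satisfy $b_j=q^{-2}b_{j-2}$ for these $j$.
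From $B_m(q^{\pm1})=1$ and $[-1]=-1/q$ we get $b_{-1}=-q$ and $b_0=1$, whence $b_m=(-q)^{-m}$.
As $B_m(1/a)=B_m(a)$, condition (ii) holds with $c=(-q)^{-m}$. Now apply Lemma \ref{lem:key}.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}

Let $\gamma_k(a)$ be the $k$-th summand in Theorem \ref{thm:3}, and let $C_M(a)=\sum_{k=0}^M\gamma_k(a)$.

\begin{lem}\label{lem:C}
For $M\geqslant0$ we have
\begin{equation}
\Delta_1C_M(a)=\frac{(1+a)Z_{M+1}}{(1-q)(1-a)^2},\label{eq:C}
\end{equation}
where
\[
Z_k=q^{-\binom k2}(1-q^k)(1-q^{2k})u_k\,\frac{(a,1/a;q^2)_k}{(aq,q/a;q)_k}.
\]
\end{lem}

\begin{proof}
This time put $z=q^k$ and
\begin{align*}
H&=q^{-\binom{k+1}{2}}u_k\,\frac{(a,1/a;q^2)_k}{(aq,q/a;q)_{k+1}},\\[5pt]
W&=(1-z)(1-qz)(1-z^2)+(1-q)yz^2.
\end{align*}
Then $\Delta_1\gamma_k(a)$ is $[3k+1]H/(1-a)^2$ times
\begin{align*}
&(1-z^2/a)(1-az)(1-aqz)+(1-az^2)(a-z)(1-qz/a)\\
&\quad=(1+a)\bigl(1-(1+q)z(1-z^2)-qz^4\bigr)-(1-q)(a^2+1/a)z^2\\
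&\quad=(1+a)W,
\end{align*}
while
\begin{align*}
(Z_{k+1}-Z_k)/H&=(1-qz)(1-qz^2)(1-az^2)(1-z^2/a)\\
&\qquad-z(1-z)(1-z^2)(1-aqz)(1-qz/a)\\
&=(1-qz^3)W.
\end{align*}
By \eqref{eq:y}, the last equality reduces to
\begin{align*}
(1+z)(1-qz^2)-z(1-qz)&=1-qz^3,\\
(1-qz)(1-qz^2)-q(1-z)(1-z^2)&=(1-q)(1-qz^3).
\end{align*}
Since $1-qz^3=(1-q)[3k+1]$ and $Z_0=0$, summation over $k$ gives \eqref{eq:C}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:3}}]
By \eqref{eq:quot}, $C_{n-1}(a)$ is admissible. Since $Z_n$ has the factor $(1-q^n)(1-q^{2n})$, condition (i) holds with $s=1$.

The value $\gamma_k(q^{2j+1})$ is defined for $k\leqslant2j$ and is zero for $j<k\leqslant2j$.
Hence $C_M(q^{2j+1})/[2j+1]$ has the same value $c_j$ for all $M$ with $j\leqslant M\leqslant2j$.
Directly, $C_1(q^3)=1+(1+q^2)/q$, so $c_1=q^{-1}$. For $j\geqslant2$, take $M=j$ and $a=q^{2j}$ in \eqref{eq:C}.
Then $(1/a;q^2)_{j+1}=0$ and $(q/a;q)_{j+1}\neq0$, so the right-hand side vanishes. As $j-1\leqslant M\leqslant2j-2$, this gives
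$c_j=q^{-1}c_{j-1}$. Thus $c_m=q^{-m}$, and $C_{n-1}(q^{\pm n})=q^{-m}[n]$ by the symmetry $a\mapsto1/a$.
This is (ii), and Lemma \ref{lem:key} applies.
\end{proof}

\section{Concluding remarks and open problems}

For completeness we deduce \eqref{eq:qc2}--\eqref{eq:qdiv} from the three theorems. The identity
\[
1+a+\cdots+a^{n-1}-na^m=\sum_{j=1}^ma^{m-j}(1-a^j)^2
\]
shows that $\Omega_n(a)$ can be written with denominator $1+a+\cdots+a^{n-1}$, and that
$\Omega_n(1)=1+(1-q^n)^2\sum_{j=1}^mj^2/n=\omega_n$. The denominator of an admissible function is coprime to $\Phi_n(q)$ at $a=1$.
So setting $a=1$ gives \eqref{eq:qc2}--\eqref{eq:qdiv} modulo $\Phi_n(q)^4$.

It remains to see that these sums vanish at every root of unity $\xi$ whose order $e>1$ divides $n$.
Here we use the block argument of \cite{GuoZu}. The summands are $t_k=[\lambda k+1]w_k$, where $\lambda=4,6,3$ and $w_k\in R$ is
\[
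u_k^4,\qquad q^{k^2}u_k^2v_k/(-q^2;q^2)_k^2,\qquad q^{-\binom{k+1}{2}}u_k^3(-q;q)_k^2,
\]
respectively. If $e\nmid k$, the ratio $w_k/w_{k-1}$ is finite at $q=\xi$, and its value there depends only on $k$ modulo $e$.
Hence $t_{le+k}(\xi)=w_{le}(\xi)t_k(\xi)$ for $l\geqslant0$ and $0\leqslant k<e$. Also $t_k(\xi)=0$ for $e/2<k<e$, since $u_k(\xi)=0$.
The upper limit of each sum is congruent to $(e-1)/2$ or $e-1$ modulo $e$, so its value at $\xi$ is a multiple of
\[
\sum_{k=0}^{(e-1)/2}t_k(\xi)=\sum_{k=0}^{e-1}t_k(\xi).
\]
This is zero by the previous paragraph, applied with $e$ in place of $n$.

Lemma \ref{lem:key} can also be applied to the difference of two sums, and then it yields one more factor $\Phi_n(q)$.

\begin{thm}\label{thm:5}
For odd $n=2m+1\geqslant3$ we have
\begin{equation}
A_m(a)\equiv C_{n-1}(a)\pmod{[n]\Phi_n(q)^2(1-aq^n)(a-q^n)}.\label{eq:fifth-a}
\end{equation}
Moreover, modulo $[n]\Phi_n(q)^4$,
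\begin{equation}
\sum_{k=0}^{(n-1)/2}[4k+1]\frac{(q;q^2)_k^4}{(q^2;q^2)_k^4}
\equiv\sum_{k=0}^{n-1}q^{-\binom{k+1}{2}}[3k+1]\frac{(q;q^2)_k^3}{(q;q)_k^2(q^2;q^2)_k}.\label{eq:fifth}
\end{equation}
\end{thm}

\begin{proof}
Let $\zeta$ be a primitive $n$-th root of unity. We claim that
\begin{align*}
\frac{X_{m+1}}{(1-q^n)^2}&=u_m^2\,\frac{(a,1/a;q^2)_{m+1}}{(aq,q/a;q^2)_{m+1}},\\[5pt]
\frac{Z_n}{(1-q^n)^2}&=q^{-mn}\,\frac{(q;q^2)_n/(1-q^n)}{(q^2;q^2)_{n-1}}\cdot\frac{(a,1/a;q^2)_n}{(aq,q/a;q)_n}
\end{align*}
both equal $1$ at $q=\zeta$. In the second expression, the numerator and denominator of each fraction have the same exponents
of $q$ modulo $n$. For the first, use
\[
(1-a\zeta^j)(1-\zeta^j/a)=\zeta^{2j}(1-a\zeta^{n-j})(1-\zeta^{n-j}/a).
\]
The product over $j=1,3,\ldots,n$ shows that the fraction equals $\zeta^{-2(m+1)^2}$. The product over $j=1,3,\ldots,n-2$ with $a=1$
shows that $u_m(\zeta)^2=\zeta^{2m^2}$. Together they give $\zeta^{-2n}=1$, as claimed.

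It follows that $X_{m+1}-Z_n\in[n]^2\Phi_n(q)R[[a]]$. Put $S(a)=(A_m(a)-C_{n-1}(a))/\Phi_n(q)$.
This function is admissible, because the proof of Lemma \ref{lem:key} shows that $[n]$ divides the numerators of both sums.
It satisfies (i) by \eqref{eq:A} and \eqref{eq:C}, and it satisfies (ii) with $c=0$. The lemma now gives \eqref{eq:fifth-a}.
Setting $a=1$, we get \eqref{eq:fifth} modulo $\Phi_n(q)^5$, and we saw above that both sides are divisible by $[n]$.
\end{proof}

The congruence \eqref{eq:fifth} is the parameter-free assertion of \cite[Conjecture 5.4]{Guo}. Its limit as $q\to1$ for prime powers $n$
was proved by Wang and Hu \cite{WH}. We have not treated the assertion of that conjecture that involves the second parameter $b$.

Lemma \ref{lem:key} is easy because $\Delta_s$ acts on each coefficient $f_r$ separately. It would be interesting to find an equally
simple substitute for truncated sums whose $q$-difference equation in $a$ links several coefficients.

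\end{document}
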